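\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\D}{\partial}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\un}[1]{\langle #1\rangle}
\DeclareMathOperator{\Li}{Li}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Carlitz polylogarithms of non-integral weight]{Linear independence of Carlitz polylogarithms of non-integral weight and their hyperderivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Like the Carlitz factorial, the Carlitz polylogarithm can be interpolated to $p$-adic indices. The nature of the arithmetic gamma values is known at every $p$-adic argument. The transcendence theory of polylogarithms, however, has been confined to integral weights, where they are periods of $t$-motives. We prove an analogue of Baker's theorem for every non-integral $p$-adic weight $y$ and every $q$: the number $1$, the $y$-th power of the Carlitz period and the polylogarithms of weight $y$ at $\F_q$-linearly independent algebraic points are linearly independent over the algebraic numbers. For rational points and $p\nmid y$ we also prove that all their hyperderivatives are linearly independent over $\F_q(\theta)$. The proofs use prolongations of growing order and a subexponential zero estimate.
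\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Background in positive characteristic}
Let $q$ be a power of a prime $p$, and put $k=\F_q(\theta)$ and $k_\infty=\F_q((1/\theta))$. We write $\mathbb{C}_\infty$ for a completed algebraic closure of $k_\infty$ and $\ol{k}$ for the algebraic closure of $k$ in it. For $d\geq0$ put
\[
L_d=\prod_{j=1}^d(\theta^{q^j}-\theta),\qquad \un{L_d}=\prod_{j=1}^d(1-\theta^{1-q^j}).
\]
The Carlitz polylogarithm of weight $n\geq1$ is
\[
\Li_n(\alpha)=\sum_{d\geq0}\frac{\alpha^{q^d}}{((-1)^dL_d)^n}.
\]
For $n\leq q$, the value $\Li_n(1)$ is the Carlitz zeta value $\zeta_A(n)$. By Anderson and Thakur \cite{AT90}, every $\zeta_A(n)$ is a $k$-linear combination of values of $\Li_n$. Yu \cite{Y91} proved that $\zeta_A(n)$ is transcendental, and that $\zeta_A(n)/\tilde\pi^n$ is transcendental when $(q-1)\nmid n$. Here $\tilde\pi$ is the Carlitz period. The criterion of Anderson, Brownawell and Papanikolas \cite{ABP04} later led to the following theorem.

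\begin{thm}[\cite{P08} for $n=1$, and \cite{CY07}]
Let $n\geq1$, and let $\alpha_1,\dots,\alpha_r\in\ol{k}$ lie in the disc of convergence of $\Li_n$. If $\tilde\pi^n,\Li_n(\alpha_1),\dots,\Li_n(\alpha_r)$ are linearly independent over $k$, then they are algebraically independent over $\ol{k}$.
\end{thm}

Chang, Papanikolas, Thakur and Yu \cite{CPTY10} treated zeta values together with arithmetic gamma values at fractions. Harada and Matsuzuki \cite{HM24} extended this to multiple zeta values and to hyperderivatives of the deformation series, using Maurischat's prolongations \cite{M18}. For recent work on hyperderivatives of periods, see \cite{MN26}.

In these results the gamma function is evaluated at non-integers, while the indices on the zeta side are integers. The same contrast appears for transcendence alone. After work of Thakur and Allouche, Mend\`es France and Yao \cite{MY97} proved that the Carlitz--Goss factorial is transcendental at every element of $\Z_p\setminus\Z_{\geq0}$. We know of no transcendence result in the literature for polylogarithms of non-integral weight. The aim of this paper is to treat all such weights.

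For $y\in\Z_p$ and $u\in\mathbb{C}_\infty$ with $|u|_\infty<1$, we define
\[
\mathscr{L}_y(u)=\sum_{d\geq0}u^{q^d}\un{L_d}^{-y},\qquad
\pi_y=\prod_{j\geq1}(1-\theta^{1-q^j})^{-y}.
\]
With $\varpi=(-\theta)^{q/(q-1)}$, we have for $n\geq1$
\begin{equation}\label{eq:normal}
\Li_n(\alpha)=\varpi^n\mathscr{L}_n(\alpha\varpi^{-n}),\qquad \tilde\pi^n=\varpi^n\pi_n .
\end{equation}
For a rational number $n$ we take \eqref{eq:normal} as the definition of $\Li_n$ and $\tilde\pi^n$. Here we fix a value of $\varpi^n$, and we take roots of $1$-units to be $1$-units.

Let $\mathbb{E}$ be the ring of entire series in $\ol{k}[[t]]$ whose coefficients generate a finite extension of $k_\infty$. The twist $f^{(j)}$ of a series $f$ is obtained by raising its coefficients to the power $q^j$. Consider all column vectors $\psi$ over $\mathbb{E}$ that satisfy $\psi^{(-1)}=\Phi\psi$ for some square matrix $\Phi$ over $\ol{k}[t]$, and let $\mathcal{P}$ be the $\ol{k}$-span of the entries of the vectors $\psi(\theta)$. This is a $\ol{k}$-algebra. It contains $1/\tilde\pi$, and more generally the values at $t=\theta$ of all hyperderivatives of the series $\Omega_l^{(-j)}$ and $\mathscr{L}_{\mathbf{s}}$ that \cite{HM24} attaches to arithmetic gamma values and multiple zeta values. Our main result is the following.

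\begin{thm}\label{main}
Let $y\in\Z_p\setminus\Z$. Let $u_1,\dots,u_r\in\ol{k}$ be linearly independent over $\F_q$, with $|u_i|_\infty<1$. Then
\[
1,\ \pi_y,\ \mathscr{L}_y(u_1),\ \dots,\ \mathscr{L}_y(u_r)
\]
are linearly independent over $\ol{k}$. More strongly, no non-trivial $\ol{k}$-linear combination of $\pi_y,\mathscr{L}_y(u_1),\dots,\mathscr{L}_y(u_r)$ lies in $\mathcal{P}$.
\end{thm}

Since $\mathscr{L}_y$ is $\F_q$-linear, this determines all $\ol{k}$-linear relations among its values at algebraic points. The statement fails for $y=1$, because $\Li_1(\theta\alpha+\alpha^q)=\theta\Li_1(\alpha)$ for small $\alpha$. A rational weight can be moved into $\Z_p$ by raising a relation to a power of $p$, so we obtain the following.

\begin{cor}
Let $n\in\mathbb{Q}\setminus\Z[1/p]$, and let $\alpha\in\ol{k}$ satisfy $0<|\alpha|_\infty<|\varpi|_\infty^n$. Then $\Li_n(\alpha)$ and $\Li_n(\alpha)/\tilde\pi^n$ are transcendental over $k$.
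\end{cor}

\begin{eg}
For every odd $q$, the series $\sum_{d\geq0}1/\sqrt{L_d}$ is transcendental, where $\sqrt{L_d}=(\sqrt{\theta})^{\deg L_d}\un{L_d}^{1/2}$. Indeed it equals $u^{-1}\mathscr{L}_{1/2}(u)$ with $u^{q-1}=(\sqrt\theta)^{-q}$.
\end{eg}

Our second result includes the hyperderivatives $\D_\theta^{(n)}$ with respect to $\theta$, at the price of a smaller field of coefficients. Let $k_*$ be the field generated over $\ol{\F}_q$ by the roots of $\theta$ of order prime to $p$.

\begin{thm}\label{main2}
In the situation of Theorem \ref{main}, assume that $p\nmid y$ and $u_1,\dots,u_r\in k_*$. Then the numbers
\[
1,\qquad \D_\theta^{(n)}\pi_y,\qquad \D_\theta^{(n)}\bigl(\mathscr{L}_y(u_i)\bigr)\qquad(n\geq0,\ 1\leq i\leq r)
\]
are linearly independent over $k_*$.
\end{thm}

We do not prove algebraic independence, and we do not compare different weights. Goss's Dirichlet series \cite{G96} is a different interpolation of $\zeta_A(1),\dots,\zeta_A(q)$, and our method does not reach its values at non-integral exponents.

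The difficulty is that the Frobenius equation of weight $y$ has the coefficient $(1-t/\theta^q)^{-y}$, which is not rational. Hence it defines no $t$-motive. If $y$ is rational with denominator $b$, then the numbers $\un{L_d}^{y}$ with $d\leq m$ generate an extension of $k$ of degree $b^m$. If $y$ is irrational, they are transcendental for $d\geq1$ \cite{MP86}. On the other hand, these numbers and all their hyperderivatives span a $k$-vector space of dimension at most $m+1$. We use this to turn a relation among the values into many approximate relations among the first $O(m)$ Taylor coefficients of the deformation series, with precision $q^{m/2}$. We then prove that such relations have precision at most $e^{o(m)}$.

Some ingredients come from earlier work. Viewing the deformation series as Mahler functions of a uniformizer is an idea of Denis \cite{D06}. Estienne \cite{E26}, following Adam and Denis, uses it for algebraic points and integral weights. Cartier operators are the basis of the automata method, which goes back to Christol \cite{C79}. Galois representations on Taylor coefficients of rigid analytic trivializations are used in \cite{MN26}.

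\subsection{Background in characteristic 0}
The model for Theorem \ref{main} is Baker's theorem on linear forms in logarithms. Its literal counterpart would concern $\sum_{m\geq1}\alpha^m/m^n$ for non-integral $n$. Waldschmidt \cite{W04} lists the nature of Riemann zeta values at non-integral rational points as an open problem. Mahler's method has been extended to algebraic functional equations by Nishioka \cite{N82} and Greuel \cite{Gr00}, among others. Those results require the degree of the equation to be small compared with the degree of the substitution. Our theorems need no such inequality between $q$ and the denominator of $y$.

Section 1 fixes notation and gives elementary estimates. Section 2 studies $p$-adic powers of the Carlitz factors. In Section 3 we prove a linear independence result for the Taylor coefficients of the deformation series, and in Section 4 we make it quantitative. Section 5 contains the proofs of Theorems \ref{main} and \ref{main2}.

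\section{Preliminaries}
\subsection{Notations}
We fix $y$ and $u_1,\dots,u_r$ as in Theorem \ref{main}, and put
\[
u_0=0,\qquad \xi_0=\pi_y,\qquad \xi_i=\mathscr{L}_y(u_i)\quad(1\leq i\leq r).
\]
The \emph{data} are $\theta$, the $u_i$, and finitely many further elements of $\ol{k}$ that will be specified in Section 5.
\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$K=$] a finite extension of $k$ in $\ol{k}$ containing the data.
\item[$\F=$] the field of constants of $K$.
\item[$v=$] the place of $K$ induced by $\mathbb{C}_\infty$.
\item[$w=$] a place of $K$ at which $\theta$ vanishes.
\item[$z,s=$] elements of $K$ that are uniformizers at $v$ and $w$, respectively.
\item[$S=$] a finite set of places containing the poles of the data and the zeros and poles of $\theta$, $z$, $s$, $dz$, $ds$, and of $d\theta$ if $d\theta\neq0$.
\item[{$[X^n]f=$}] the coefficient of $X^n$ in $f$.
\end{itemize}
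We identify a place with its normalized valuation. By extending the constants we arrange that $v$ and $w$ have degree one. Thus $K_v=\F((z))\subset\mathbb{C}_\infty$ and $K_w=\F((s))$. The letter $C$ denotes positive constants that depend only on the fixed objects and may change from line to line.

For a real number $\delta\geq0$, put
\[
R(\delta)=\{a\in K\mid \mathfrak{p}(a)\geq-\delta\text{ for }\mathfrak{p}\in S,\ \ \mathfrak{p}(a)\geq0\text{ for }\mathfrak{p}\notin S\}.
\]
Then $R(\delta)R(\delta')\subset R(\delta+\delta')$ and $\dim_\F R(\delta)\leq C\delta+1$. By the product formula,
\begin{equation}\label{eq:liouville}
|v(a)|\leq C\delta\quad\text{and}\quad|w(a)|\leq C\delta\qquad(0\neq a\in R(\delta)).
\end{equation}

\subsection{Deformation series}
Powers with $p$-adic exponents are defined by the binomial series. Put
\[
G_0(t)=\prod_{j\geq1}\Bigl(1-\frac{t}{\theta^{q^j}}\Bigr)^{-y},\qquad
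G_i(t)=\sum_{d\geq0}u_i^{q^d}\prod_{j=1}^d\Bigl(1-\frac{t}{\theta^{q^j}}\Bigr)^{-y}\quad(1\leq i\leq r).
\]
The coefficient of $t^n$ in $G_i$ lies in $K_v$ and has absolute value at most $|\theta|_\infty^{-qn}$. Hence $G_i(\theta)=\xi_i$. Moreover $G_i(t)=f_i(t,z)$, where
\[
f_i(t,Z)=\sum_{\nu\geq0}f_{i,\nu}(t)Z^\nu,\qquad f_{i,\nu}\in\F[t],\quad \deg f_{i,\nu}\leq\nu .
\]
Throughout, $m$ is a large integer such that $N=q^m$ is a power of $\#\F$. Then $G_i^{(m)}(t)=f_i(t,z^N)$. Iterating $G_i=u_i+(1-t/\theta^q)^{-y}G_i^{(1)}$, we get
\begin{equation}\label{eq:iterate}
\xi_i=\sum_{d<m}u_i^{q^d}\un{L_d}^{-y}+\un{L_m}^{-y}f_i(\theta,z^N)\qquad(0\leq i\leq r).
\end{equation}

\subsection{Hyperderivatives and the Cartier operator}
Let $x=s$, or let $x=\theta$ if $d\theta\neq0$. The hyperderivatives $\D^{(n)}=\D_x^{(n)}$ on $K$ and on its completions are defined by the continuous $\F$-algebra homomorphism
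\[
\mathcal{D}a=\sum_{n\geq0}\D^{(n)}(a)X^n,\qquad \D^{(0)}=\mathrm{id},\quad \mathcal{D}x=x+X.
\]
Let $P$ be a power of $p$. For $n<P$, the operator $\D^{(n)}$ commutes with multiplication by $P$-th powers. The common kernel in $K$ of the $\D^{(n)}$ with $0<n<P$ is the subfield $K^P$ of $P$-th powers.

\begin{lem}\label{lem:hyper}
\begin{enumerate}
\item For $\mathfrak{p}\in S$ and $a\in K_\mathfrak{p}$ we have $\mathfrak{p}(\D^{(n)}a)\geq\mathfrak{p}(a)-Cn$. Also $\D^{(n)}R(\delta)\subset R(\delta+Cn)$.
\item Let $\eta=(\un{L_{d'}}/\un{L_d})^{\pm y}$ with $0\leq d\leq d'\leq m$. If $0\leq n<Q\leq N$, then $L_m^Q\,\D^{(n)}(\eta)/\eta\in R(CQN)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Expand in a uniformizer $\pi$ at a place $\mathfrak{p}$, with valuation ring $\mathcal{O}$. Then $\mathcal{D}a=a(\pi+Y)$, where $Y$ is determined by
\[
X=x(\pi+Y)-x(\pi)=\sum_{j\geq1}x_jY^j,\qquad x_1\neq0,\quad \mathfrak{p}(x_j)\geq\mathfrak{p}(x)-j.
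\]
If $\mathfrak{p}\notin S$, then all $x_j$ are integral and $x_1$ is a unit. So $Y\in X\mathcal{O}[[X]]$, and $\D^{(n)}$ preserves $\mathcal{O}$. If $\mathfrak{p}\in S$, put $Y=\pi^cY'$ and $X=x_1\pi^cX'$ with $c\geq1$ large. Then $X'\in Y'+Y'^2\mathcal{O}[[Y']]$. Hence $\pi+Y\in\pi(1+X'\mathcal{O}[[X']])$, which gives the inequality.

(2) Put $a=\un{L_{d'}}/\un{L_d}$. Both $a$ and $L_m/a$ are Laurent polynomials in $\theta$ with exponents $O(N)$. By (1), $L_m\D^{(j)}(a)/a\in R(CN)$ for $j\leq N$. By continuity from integral exponents,
\[
\frac{\mathcal{D}\eta}{\eta}=\Bigl(1+\sum_{j\geq1}\frac{\D^{(j)}a}{a}X^j\Bigr)^{\pm y}.
\]
The coefficient of $X^n$ is a polynomial over $\F_p$ of degree at most $n$ in the quotients $\D^{(j)}(a)/a$ with $j\leq n$.
\end{proof}

\begin{lem}\label{lem:cartier}
Let $P$ be a power of $p$ and $a\in R(\delta)$. Write $a=\sum_{0\leq i<P}z^ia_i^P$ with $a_i\in K$. Then $a_i\in R(\delta/P+C)$, where $C$ does not depend on $P$.
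\end{lem}
\begin{proof}
Let $\mathcal{C}$ be the iterate of the Cartier operator which, at every place, is given by
\[
\sum_n c_n\pi^n\frac{d\pi}{\pi}\longmapsto\sum_n c_{nP}^{1/P}\pi^n\frac{d\pi}{\pi}.
\]
Then $a_i\,dz/z=\mathcal{C}(z^{-i}a\,dz/z)$. The local formula shows that $\mathcal{C}$ preserves regularity and that $1+\mathfrak{p}(\mathcal{C}\omega)\geq(1+\mathfrak{p}(\omega))/P$. Since $i<P$, and since $z$ and $dz$ have no zeros or poles outside $S$, the lemma follows.
\end{proof}

\section{$p$-adic powers of the Carlitz factors}
Write $y=-p^\ell\lambda$ with $\lambda\in\Z_p^\times$. Then $\lambda\notin\Z$. Put
\[
W=\theta^{-qp^\ell},\qquad b=-w(W)>0,\qquad A_J=\prod_{0\leq j<J}(1-\tau W^{q^j})^\lambda\in K[[\tau]].
\]
We have $G_i(t)=g_i(t^{p^\ell})$ with $g_i\in K_v[[\tau]]$. The column vectors $g=(g_i)_{0\leq i\leq r}$ and $u=(u_i)_{0\leq i\leq r}$ satisfy
\begin{equation}\label{eq:g}
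g=\sum_{d<J}A_du^{(d)}+A_Jg^{(J)}\qquad(J\geq0).
\end{equation}
The \emph{growth} of $h=\sum h_n\tau^n\in K[[\tau]]$ is
\[
\beta(h)=\max\Bigl\{0,\ \limsup_{n\to\infty}\frac{-w(h_n)}{n}\Bigr\}.
\]
The growth of a sum or a product of two series is at most the larger of their growths. Polynomials have growth $0$, and $\beta((1-\tau W^{q^j})^{\pm\lambda})\leq bq^j$.

\begin{lem}\label{lem:branch}
Let $h,h'\in K[[\tau]]$ have growth less than $bq^j$. If $h'=(1-\tau W^{q^j})^{-\lambda}h$, then $h=h'=0$.
\end{lem}
\begin{proof}
In the variable $X=\tau W^{q^j}$, the coefficients of $h$ and $h'$ tend to $0$ in $K_w$. If $h\neq0$, scale both series so that $h$ has Gauss norm $1$, and reduce modulo $s$. The reductions are polynomials, so $\rho=(1-X)^{-\lambda}$ lies in $\F(X)$.

Let $n$ be an integer with $n\equiv-\lambda\bmod p^c$. Then $\rho\cdot(1-X)^{-n}$ is a $p^c$-th power in $\F((X))$, hence in $\F(X)$. So the order of $\rho$ at $X=1$ is congruent to $-\lambda$ modulo every $p^c$. This contradicts $\lambda\notin\Z$.
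\end{proof}

The next proposition is the source of the zero estimate. What matters is that $\kappa$ can be arbitrarily large.

\begin{prop}\label{prop:rank}
For every $\kappa>0$ there is $M_0$ with the following property. Let $M\geq M_0$, $\delta\geq1$ and $q^J>M\delta$. Let $\mu=\sum\mu_n\tau^n\in K[[\tau]]$ satisfy
\[
w(\mu_0)\leq\delta,\qquad w(\mu_n)\geq-\delta\quad(1\leq n<M).
\]
Then the first $M$ coefficients of $\mu A_J$ span a space of dimension at least $\kappa\log M$ over $K^{q^J}$. The same holds for $\mu A_J^{-1}$.
\end{prop}
\begin{proof}
Since $-\lambda$ satisfies the same assumptions as $\lambda$, we treat only $\mu A_J$. We may assume that $\mu$ is a polynomial of degree less than $M$.

The $p$-adic unit $\lambda$ has infinitely many non-zero digits. By Lucas' theorem there are infinitely many positive integers $i$ prime to $p$ with $\binom{\lambda}{i}\not\equiv0\bmod p$. Fix a finite set $I$ of them with $\#I>\kappa\log q$, and an integer $c$ with $bi<q^c$ for all $i\in I$.

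For $j<J$ let $n_j$ be the least non-negative residue of $\lambda$ modulo $q^{J-j}$. Then $(1-\tau W^{q^j})^{\lambda-n_j}$ is a $p$-adic power of $1-\tau^{q^{J-j}}W^{q^J}$, so it is a unit of $K^{q^J}[[\tau]]$. Multiplication by such a unit does not change the span in question. We may therefore replace $\mu A_J$ by
\[
H=\mu\prod_{j<J}(1-\tau W^{q^j})^{n_j}.
\]

Let $e$ be an integer with $q^c\leq q^{J-e}\leq M/2$. Then $q^e>2\delta$. Consider the Gauss valuation on $K[\tau]$ that gives $a\tau^n$ the value $w(a)+nbq^e$. For this valuation the dominant term of $\mu$ is $\mu_0$. The dominant term of $1-\tau W^{q^j}$ is $1$ if $j<e$, and $-\tau W^{q^j}$ if $j>e$. So, up to terms of larger valuation, $H$ equals
\[
\mu_0\,(1-\tau W^{q^e})^{n_e}\prod_{e<j<J}(-\tau W^{q^j})^{n_j}.
\]
Let $i\in I$. Then $\binom{n_e}{i}\equiv\binom{\lambda}{i}\not\equiv0\bmod p$. The exponent $n=i+\sum_{j>e}n_j$ is less than $2q^{J-e}\leq M$, and
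\begin{equation}\label{eq:val}
w([\tau^n]H)=w(\mu_0)-b\Bigl(iq^e+\sum_{e<j<J}n_jq^j\Bigr).
\end{equation}

For distinct pairs $(e,i)$ and $(e',i')$, the integers \eqref{eq:val} are distinct modulo $q^J$. Indeed, if $e<e'$, their difference is $bq^e$ times an integer prime to $p$. If $e=e'$, it is $\pm b(i-i')q^e$. In neither case is it divisible by $q^{e+c}$, and $e+c\leq J$.

Elements of $K$ whose valuations are distinct modulo $q^J$ are linearly independent over $K^{q^J}$. The number of pairs is at least $\#I\cdot(\log_q(M/2)-c)$, which exceeds $\kappa\log M$ for large $M$.
\end{proof}

\section{Taylor coefficients of the deformation series}

\begin{lem}\label{lem:nosol}
Let $U\in K[[\tau]]$ be non-zero, and assume that its coefficients are bounded in $K_w$. Then the equation $h=U+(1-\tau W)^\lambda h^{(1)}$ has no solution $h\in K[[\tau]]$.
\end{lem}
\begin{proof}
Suppose that $h=\sum h_n\tau^n$ is a solution. We first bound its growth. Put $\omega_n=\min_{j\leq n}(w(h_j)+jb/q)$. We have $h^{(1)}=(1-\tau W)^{-\lambda}(h-U)$. Comparing Gauss valuations modulo $\tau^{n+1}$, with $\tau$ given the value $b$, we get
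\[
q\omega_n\geq\min\{\omega_n,-C\}.
\]
Hence $\omega_n\geq-C$ for all $n$, and so $\beta(h)\leq b/q$.

Let $J\geq2$. Put $\epsilon_j=(1-\tau W^{q^j})^{-\lambda}$ and
\[
Y_0=(U-h)\epsilon_0\cdots\epsilon_{J-1},\qquad Y_d=U^{(d)}\epsilon_d\cdots\epsilon_{J-1}\quad(1\leq d<J).
\]
Iterating the equation gives $\sum_{d<J}Y_d=-h^{(J)}$. Fix $n$ with $0<n<q^J$, and apply $\D^{(n)}=\D_s^{(n)}$ to the coefficients. This kills $h^{(J)}$. It does not increase growth, by Lemma \ref{lem:hyper}. The binomial expansion of $\mathcal{D}\epsilon_j/\epsilon_j$ shows that $\D^{(i)}\epsilon_j\in\epsilon_j(1-\tau W^{q^j})^{-i}K[\tau]$. So the Leibniz rule gives
\[
\prod_{j<J}(1-\tau W^{q^j})^n\cdot\D^{(n)}Y_d=V_d\,\epsilon_d\cdots\epsilon_{J-1},\qquad \beta(V_d)\leq b/q.
\]

Define $B_0=V_0$ and $B_d=V_d+\epsilon_{d-1}B_{d-1}$. Then $\beta(B_d)\leq bq^{d-1}$, and $B_{J-1}=0$. If $d\geq1$ and $B_d=0$, then Lemma \ref{lem:branch} with $j=d-1$ gives $V_d=B_{d-1}=0$. By descending induction we get $V_1=0$.

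Thus $\D^{(n)}Y_1=0$ for $0<n<q^J$. This means that all coefficients of $Y_1=U^{(1)}A_1A_J^{-1}$ lie in $K^{q^J}$. Let $\mu$ be $U^{(1)}A_1$ divided by the largest power of $\tau$ dividing it. This series does not depend on $J$. Proposition \ref{prop:rank}, with $M$ and $\delta$ fixed and $J$ large, shows that the coefficients of $\mu A_J^{-1}$ span a space of dimension at least two over $K^{q^J}$. This is a contradiction.
\end{proof}

\begin{defn}
A \emph{form of length $n$} is a pair $(\rho,\mu)$, where $\rho\in K$ and $\mu$ is a row vector with $r+1$ entries in $K[\tau]/(\tau^{n+1})$ such that $\mu(0)\neq0$. Its \emph{value} is
\[
\rho+[\tau^n](\mu g)\in K_v.
\]
It has \emph{size at most $\delta$} if $\rho$ and all coefficients of $\mu$ lie in $R(\delta)$.
\end{defn}

Thus the value is a $K$-linear combination of $1$ and the Taylor coefficients of the $g_i$, and the length is the largest order that occurs.

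\begin{prop}\label{prop:exact}
There is $a\geq1$ such that every form of length at least $a$ has non-zero value.
\end{prop}
\begin{proof}
By \eqref{eq:g} with $J=1$, the coefficients of the $g_i$ are obtained by solving successive Artin--Schreier equations. So they are separable over $K$. Let $\Gamma=\operatorname{Gal}(K^{\mathrm{sep}}/K)$ act on coefficients.

Put $\Omega=\prod_{j\geq0}(1-\tau W^{q^j})$. Then $g_0=\Omega^\lambda$ and $\Omega=(1-\tau W)\Omega^{(1)}$. For $\sigma\in\Gamma$, the quotients
\[
\chi(\sigma)=\sigma(\Omega)/\Omega,\qquad c(\sigma)=(\sigma g-g)/g_0
\]
are fixed by twisting. Hence $\chi(\sigma)\in1+\tau\F_q[[\tau]]$ and $c(\sigma)\in\F_q[[\tau]]^{r+1}$.

The character $\chi$ has open image. This is a standard fact on Carlitz torsion, and we recall the argument. The coefficients of $1/\Omega=\sum h_n\tau^n$ satisfy $h_0=1$ and $h_n^q-h_n=-Wh_{n-1}$. Above the pole of $W$ in $\F_q(W)$, the element $h_n$ therefore has valuation $-(q^{-1}+\dots+q^{-n})$. So $h_1,\dots,h_n$ generate an extension of $\F_q(W)$ of degree at least $q^n$. It follows that the character $\chi$ over $\F_q(W)$ maps onto $1+\tau\F_q[[\tau]]$, and $K$ is finite over $\F_q(W)$. As $\lambda$ is a unit, the image of $\chi^\lambda$ contains $1+\tau^{a_0}\F_q[[\tau]]$ for some $a_0\geq1$.

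Next we show that the vectors $c(\sigma)$ span $\F_q((\tau))^{r+1}$. Otherwise there is a non-zero row vector $\phi$ over $\F_q[[\tau]]$ such that $h=\phi g$ is fixed by $\Gamma$. Then $h\in K[[\tau]]$ and $h=\phi u+(1-\tau W)^\lambda h^{(1)}$. Lemma \ref{lem:nosol} gives $\phi u=0$. Since $u_1,\dots,u_r$ are linearly independent over $\F_q$, we get $\phi_1=\dots=\phi_r=0$. But then $g_0$ is fixed by $\Gamma$, which is false.

Consequently there is $a\geq1$ such that the additive group generated by the vectors $(\chi(\sigma')^\lambda-1)c(\sigma)$, for $\sigma,\sigma'\in\Gamma$, contains $\tau^a\F_q[[\tau]]^{r+1}$.

Suppose that a form $(\rho,\mu)$ of length $n\geq a$ has value $0$. Applying $(\sigma'-1)(\sigma-1)$ gives
\[
[\tau^n]\bigl(g_0\,\mu\,(\chi(\sigma')^\lambda-1)c(\sigma)\bigr)=0.
\]
Hence $[\tau^n](g_0\,\mu\,\tau^n\mathbf{e})=0$ for every standard basis vector $\mathbf{e}$. This says that $\mu(0)=0$, a contradiction.
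\end{proof}

\section{A zero estimate for the prolongations}
Equation \eqref{eq:g} modulo $\tau^{n+1}$ is the $n$-th prolongation of our difference equation, taken at $\tau=0$. We need a bound that is uniform in $n$.

\begin{thm}\label{thm:zero}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $\gamma$ is the value of a form of length $n\geq a$ and size at most $\delta$, where $\delta\geq1$, then
\[
v(\gamma)\leq C_\varepsilon\,\delta\exp(\varepsilon n).
\]
\end{thm}
\begin{proof}
\emph{Step 1: decomposition of a form.} Let $(\rho,\mu)$ be the form, and let $P=q^J\geq\delta$. The coefficients of $\tau^0,\dots,\tau^n$ in $A_J$ and in $\sum_{d<J}A_du^{(d)}$ lie in $R(CnP)$. Write
\[
\rho+[\tau^n]\Bigl(\mu\sum_{d<J}A_du^{(d)}\Bigr)=\sum_{i<P}z^i\rho_i^P,\qquad
\mu A_J\equiv\sum_{i<P}z^i\mu_i^{(J)}\pmod{\tau^{n+1}},
\]
with $\rho_i\in K$ and row vectors $\mu_i$ over $K[\tau]/(\tau^{n+1})$. By Lemma \ref{lem:cartier}, the $\rho_i$ and the coefficients of the $\mu_i$ lie in $R(C_0n)$, where $C_0\geq1$ is a fixed constant.

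Put $\gamma_i=\rho_i+[\tau^n](\mu_ig)$. By \eqref{eq:g} we have $\gamma=\sum_{i<P}z^i\gamma_i^P$. The non-zero terms of this sum have distinct valuations, so
\begin{equation}\label{eq:descend}
v(\gamma_i)>v(\gamma)/P-1\qquad(0\leq i<P).
\end{equation}

For $n\geq a$, let $\Psi(n)$ be the maximum of $1$ and of the valuations of the values of all forms of length $n$ and size at most $C_0n^3$. There are finitely many such forms, so $\Psi(n)$ is finite by Proposition \ref{prop:exact}. Take for $P$ the least power of $q$ with $P\geq\delta$. Some $\mu_i(0)$ is non-zero, so \eqref{eq:descend} gives $v(\gamma)\leq2q\delta\Psi(n)$. It remains to show that $\Psi(n)\exp(-\varepsilon n)$ is bounded.

\emph{Step 2: shortening a form.} Let $n$ be large in terms of $\varepsilon$, and let $(\rho,\mu)$ have length $n$ and size at most $C_0n^3$. Apply the decomposition with $P$ the least power of $q$ that is at least $n^5$. Put
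\[
M=\lfloor n/2\rfloor,\qquad j_0=\lceil8\varepsilon^{-1}\log n\rceil,\qquad H=(r+1)j_0+1.
\]
Consider the matrix over $K$ whose $i$-th row lists the coefficients of $\mu_i$ modulo $\tau^M$. Its rank is the dimension over $K^P$ of the span of the coefficients of $\mu A_J$ modulo $\tau^M$. Some entry of $\mu$ has non-zero constant term. By \eqref{eq:liouville}, Proposition \ref{prop:rank} applies to this entry with $\delta=Cn^3$. Taking $\kappa$ large there, we see that the rank is at least $H$.

Choose $H$ linearly independent rows. The vanishing of a combination of the corresponding $\mu_i$ modulo $\tau^{j_0}$ imposes $H-1$ linear conditions. By Cramer's rule there is a non-trivial solution $(x_i)$ with $x_i\in R(C_0Hn)$. By the choice of the rows, the combination is non-zero modulo $\tau^M$. Hence
\[
\sum x_i\mu_i=\tau^j\mu',\qquad \mu'(0)\neq0,\quad j_0\leq j<M.
\]
Then $(\sum x_i\rho_i,\mu')$ is a form of length $n'=n-j>n/2\geq a$. Its size is at most $C_0(H+1)n\leq C_0n'^3$, and its value is $\sum x_i\gamma_i$. By \eqref{eq:descend},
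\[
\Psi(n')\geq v(\gamma)/P-1-C_0Hn.
\]
For large $n$ we conclude that
\[
\max\{1,v(\gamma)\}\leq n^8\Psi(n')\leq\exp(\varepsilon(n-n'))\Psi(n').
\]
So for each large $n$ there is $n'$ with $a\leq n'<n$ and $\Psi(n)\exp(-\varepsilon n)\leq\Psi(n')\exp(-\varepsilon n')$. The theorem follows by induction.
\end{proof}

From now on we put $T=\lceil\sqrt{N}\rceil$, where $N=q^m$.

\begin{cor}\label{cor:zero}
Fix $B>0$, and let $m$ be sufficiently large. If a form has length between $a$ and $Bm$ and size at most $m^B$, then its value has valuation less than $T$.
\end{cor}
\begin{proof}
Take $\varepsilon=(\log q)/(4B)$ in Theorem \ref{thm:zero}.
\end{proof}

\section{Proofs of the main results}
We use the following remark twice.
\begin{itemize}
\item[$(*)$] Let $\mathcal{X}$ be an $\F$-space of vectors over $K$ whose coordinates all lie in a fixed $\F$-space of dimension $h$. Then the $K$-span of $\mathcal{X}$ has dimension at least $(\dim_\F\mathcal{X})/h$.
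\end{itemize}
Indeed, if the span has dimension $d$, then the projection to some $d$ coordinates is injective on it.

\subsection{Proof of Theorem \ref{main}}
Since $1\in\mathcal{P}$, it suffices to prove the second assertion. Suppose that
\[
\xi=\sum_{i=0}^rc_i\xi_i\in\mathcal{P},
\]
where the $c_i\in\ol{k}$ are not all zero. Taking a direct sum of difference equations, we can write $\xi=\rho\,\psi(\theta)$. Here $\rho$ is a row vector over $\ol{k}$, and $\psi=\sum_j\psi_jt^j$ is a column vector over $\mathbb{E}$ with $\psi=\Theta\psi^{(1)}$ for a matrix $\Theta$ over $\ol{k}[t]$.

We include the $c_i$, the entries of $\rho$ and the coefficients of $\Theta$ among the data. We choose $K$ so that $K_v$ contains the entries of all $\psi_j$. After multiplying the relation by a power of $\theta$, we may assume that $w(c_i)\geq0$ for all $i$. Put
\[
f(Z)=\sum_{i=0}^rc_if_i(\theta,Z)\in K[[Z]].
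\]
The coefficient of $Z^\nu$ in $f$ lies in $R(C(\nu+1))$ and is integral at $w$. We let $\D^{(n)}=\D_s^{(n)}$ act on these coefficients. Let $Q<T$ be a positive integer. The constants in Steps 1--3 depend on neither $m$ nor $Q$.

\emph{Step 1: an expression for $f(z^N)$ with $O(m)$ terms.} Since $\psi$ is entire, $\omega_e=\inf_j(v(\psi_j)-jq^e)$ is greater than $-\infty$ for every $e\geq0$. The equation $\psi=\Theta\psi^{(1)}$ gives $\omega_e\geq q\omega_{e-1}-Cq^e$. Therefore $\omega_m\geq-CmN$, that is,
\[
v(\psi_j)\geq(j-Cm)N\qquad(j\geq0).
\]
So there is $j_1=O(m)$ such that $v(\theta^j\psi_j^{(m)})\geq N^2$ for all $j\geq j_1$. The row vector $\rho'=\rho\,\Theta\Theta^{(1)}\cdots\Theta^{(m-1)}|_{t=\theta}$ has entries in $R(CN)$, and $\xi=\sum_j\theta^j\rho'\psi_j^{(m)}$.

Put $\eta_d=(\un{L_m}/\un{L_d})^y$. By \eqref{eq:iterate},
\[
f(z^N)=\xi\eta_0-\sum_{d<m}\Bigl(\sum_ic_iu_i^{q^d}\Bigr)\eta_d.
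\]
Substituting the expansion of $\xi$, we obtain
\begin{equation}\label{eq:few}
f(z^N)=\sum_{e=1}^{M}\alpha_e^N\,b_e\,\eta_{d_e}+\Delta,
\end{equation}
where $M\leq Cm$, $\alpha_e\in K_v$, $b_e\in R(CN)$, $0\leq d_e<m$ and $v(\Delta)\geq N^2-CN$.

\emph{Step 2: auxiliary operators.} For a positive integer $h$, consider the operators
\[
\Lambda(Z)=\sum_{0\leq n,j<Q}x_{n,j}Z^j\D^{(n)},\qquad x_{n,j}\in\F[\theta],\quad\deg x_{n,j}<h.
\]
They form an $\F$-space of dimension $Q^2h$. Write $\Lambda(Z)f(Z)=\sum_\nu E_\nu Z^\nu$. By Lemma \ref{lem:hyper} and \eqref{eq:liouville}, there is a constant $C_1\geq1$, independent of $h$, such that
\begin{equation}\label{eq:Enu}
|v(E_\nu)|\leq C_1(h+Q+\nu)\qquad\text{whenever }E_\nu\neq0.
\end{equation}
We take $h=\lfloor N/(8C_1)\rfloor$.

Let $\mathcal{X}$ be the subspace of those $\Lambda$ for which $\Lambda(z^N)$ kills every $b_e\eta_{d_e}$ in \eqref{eq:few}. By Lemma \ref{lem:hyper} and the Leibniz rule,
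\[
L_m^Q\,\eta_{d_e}^{-1}\,\Lambda(z^N)(b_e\eta_{d_e})\in R(CQN).
\]
Hence $\mathcal{X}$ has codimension at most $CmQN$. By $(*)$, the coefficient vectors $(x_{n,j})$ of the elements of $\mathcal{X}$ span a $K$-space of dimension at least $Q^2-C_2mQ$, for a constant $C_2$.

\emph{Step 3: from the value to the series.} Let $\Lambda\in\mathcal{X}$. The operators $\D^{(n)}$ with $n<Q$ are continuous and commute with multiplication by $N$-th powers. So \eqref{eq:few} and Lemma \ref{lem:hyper} give
\[
v\Bigl(\sum_\nu E_\nu z^{N\nu}\Bigr)=v\bigl(\Lambda(z^N)\Delta\bigr)\geq N^2-CN.
\]
We claim that $E_\nu=0$ for all $\nu<T$. Otherwise let $\nu_0<T$ be the first index with $E_{\nu_0}\neq0$. For $\nu>\nu_0$ and large $m$, \eqref{eq:Enu} gives
\[
v(E_\nu z^{N\nu})-v(E_{\nu_0}z^{N\nu_0})\geq(N-C_1)(\nu-\nu_0)-2C_1(h+Q+\nu_0)>0.
\]
So the sum has valuation $v(E_{\nu_0})+N\nu_0\leq2N^{3/2}$. This is a contradiction.

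Let $\mathbf{M}$ be the matrix with rows indexed by $0\leq n,j<Q$, columns indexed by $0\leq\nu<T$, and entries $[Z^\nu](Z^j\D^{(n)}f)$. We have shown that
\begin{equation}\label{eq:upper}
\operatorname{rank}_K\mathbf{M}\leq C_2mQ.
\end{equation}

\emph{Step 4: specialization at $w$.} The entries of $\mathbf{M}$ lie in $\F[[s]]$, and setting $s=0$ does not increase the rank. Expand $f=\sum_nF_n(Z)s^n$ with $F_n\in\F[[Z]]$. Then $(\D^{(n)}f)|_{s=0}=F_n$. By \eqref{eq:upper}, the elements $z^jF_n(z)$ with $n,j<Q$ span a subspace
\[
\mathcal{V}\subset\F[[z]]/(z^T),\qquad\dim_\F\mathcal{V}\leq C_2mQ.
\]

Put $\vartheta=\theta^{p^\ell}$ and $\kappa=w(\vartheta)$. The ring $\F[[s]]$ is free over $\F[[\vartheta]]$ with basis $1,s,\dots,s^{\kappa-1}$. Choose a coordinate projection $\operatorname{pr}$ that does not kill all the $c_i$, and write $\operatorname{pr}(c_i)=\phi_i(\vartheta)$. This defines a non-zero row vector $\phi=(\phi_i(\tau))$ over $\F[[\tau]]$. Let $a'$ be its order of vanishing at $\tau=0$.

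The series $f_i(\theta,Z)$ lie in $\F[[\vartheta,Z]]$. So applying $\operatorname{pr}$ to the coefficients of $f$ gives $\sum_i\phi_i(\vartheta)f_i(\theta,Z)$. After renaming the variables $(\vartheta,Z)$ as $(\tau,z)$, this is $\phi g$. Since $\operatorname{pr}$ maps $s^{\kappa(n+1)}\F[[s]]$ into $\vartheta^{n+1}\F[[\vartheta]]$, the element $[\tau^n](\phi g)$ is an $\F$-linear combination of the $F_{n'}(z)$ with $n'<\kappa(n+1)$. Therefore $\mathcal{V}$ contains the classes of
\begin{equation}\label{eq:family}
z^j[\tau^n](\phi g)\qquad(0\leq j<Q,\ \ a+a'\leq n<\lfloor Q/\kappa\rfloor).
\end{equation}

Now fix an integer $C_3>\kappa C_2$ and take $Q=C_3m$. A non-trivial $\F$-linear combination of the elements \eqref{eq:family}, in which $n$ is the largest order that occurs, is the value of a form of length $n-a'\geq a$ and size at most $CQ$. By Corollary \ref{cor:zero}, it is non-zero modulo $z^T$ when $m$ is large. Hence
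\[
Q(\lfloor Q/\kappa\rfloor-a-a')\leq\dim_\F\mathcal{V}\leq C_2mQ.
\]
This fails for large $m$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Theorem \ref{main2}}
Suppose that there is a relation
\begin{equation}\label{eq:diffrel}
\sum_{i=0}^rD_i\xi_i=c.
\end{equation}
Here $c\in k_*$, and the $D_i$ are $k_*$-linear combinations of the operators $\D^{(n)}=\D_\theta^{(n)}$, not all zero. We include $c$ and the coefficients of the $D_i$ among the data. We can take $K=\F(s)$ and $z=1/s$, where $s^\kappa=\theta$ and $p\nmid\kappa$. Since $p\nmid y$, we have $g_i=G_i$. Let $n_0$ be the largest order occurring in the $D_i$, and fix a power $P$ of $p$ with $P>n_0$. Put
\[
Q=2mP,\qquad H=(r+1)Q,\qquad X_i=f_i(\theta,z^N).
\]

\emph{Step 1: relations among the $\D^{(n)}X_i$.} Substitute \eqref{eq:iterate} into \eqref{eq:diffrel}, and apply $\D^{(jP)}$ for $0\leq j<2m$. This gives
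\[
\un{L_m}^{-y}\sum_{i=0}^r\sum_{n<Q}\alpha_{j,i,n}\D^{(n)}X_i=\sum_{d<m}b_{j,d}\un{L_d}^{-y}.
\]
By Lemma \ref{lem:hyper}, all $L_m^Q\alpha_{j,i,n}$ and $L_m^Qb_{j,d}$ lie in $R(CmN)$. Since $\D^{(jP)}\D^{(n_0)}=\D^{(jP+n_0)}$, the largest order on the left of the $j$-th identity is exactly $jP+n_0$. So the $2m$ vectors $(\alpha_{j,i,n})_{i,n}$, each with $H$ coordinates, are linearly independent over $K$.

We eliminate the $m$ terms on the right by Cramer's rule. This gives $m$ linearly independent vectors with entries in $R(Cm^2N)$, whose $K$-span $\mathcal{W}$ consists of linear relations among the $\D^{(n)}X_i$. By Cramer's rule again, $\mathcal{W}$ is defined by $H-m$ linear equations with coefficients in $R(Cm^3N)$. After clearing denominators, these coefficients are polynomials in $s$ of degree at most $Cm^3N$.

\emph{Step 2: auxiliary operators.} Put $\varepsilon=m/(4H)$, which does not depend on $m$. Put $B=m^4$ and $h=\lfloor(1-\varepsilon)N\rfloor$. Consider the vectors with entries
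\[
x_{i,n}(Z)=\sum_{j<B}x_{i,n,j}Z^j,\qquad x_{i,n,j}\in\F[s],\quad\deg x_{i,n,j}<h.
\]
Let $\mathcal{X}$ be the $\F$-space of those for which $(x_{i,n}(s^{-N}))\in\mathcal{W}$. Each defining equation of $\mathcal{W}$ asks for the vanishing of a Laurent polynomial in $s$ with at most $(B+Cm^3)N$ possible exponents. So for large $m$,
\[
\dim_\F\mathcal{X}\geq HBh-(1-4\varepsilon)H(B+Cm^3)N\geq2\varepsilon HBN.
\]
By $(*)$, the coefficient vectors $(x_{i,n,j})$ span a $K$-space of dimension at least $2\varepsilon HB=mB/2$.

\emph{Step 3: from the value to the series.} For an element of $\mathcal{X}$, write
\[
\sum_{i,n}x_{i,n}(Z)\,\D^{(n)}f_i(\theta,Z)=\sum_\nu E_\nu Z^\nu.
\]
Then $E_\nu\in\F[s]$ has degree less than $h+\kappa\nu$, and $\sum_\nu E_\nu s^{-N\nu}=0$. Suppose that the first non-zero $E_\nu$ has index $\nu_0<T$. Its term in the last sum has degree at least $-N\nu_0$ in $s$. Every later term has degree less than
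\[
h+\kappa(\nu_0+1)-N(\nu_0+1),
\]
which is less than $-N\nu_0$ for large $m$. So the sum cannot vanish. Hence $E_\nu=0$ for all $\nu<T$.

\emph{Step 4: specialization at $w$.} Consider the matrix with entries $[Z^\nu](Z^j\D^{(n)}f_i(\theta,Z))$, whose $HB$ rows are indexed by $(i,n,j)$ and whose columns are indexed by $\nu<T$. By Steps 2 and 3, its rank is at most $HB-mB/2$. At $s=0$, the row $(i,n,j)$ lists the coefficients of $z^j[\tau^n]g_i$ modulo $z^T$. By Corollary \ref{cor:zero}, the specialized rows with $n\geq a$ are linearly independent over $\F$ when $m$ is large. Therefore
\[
HB-(r+1)aB\leq HB-mB/2.
\]
This fails for $m>2(r+1)a$, and Theorem \ref{main2} is proved. \qed

\end{document}
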